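\documentclass[11pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb, hyperref}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremm}{Main Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\gate}[1]{\mathsf{#1}}

\title{\textbf{Phylogenetic complexity of Kimura $3$-parameter mixtures}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The Kimura $3$-parameter model is defined by equations of degree at most four on every tree. We prove that its mixtures admit no such bound: for each fixed number $k\geq 2$ of classes, the degree needed to define them on binary trees with $n$ leaves, even as sets, is $2^{\Theta(n)}$ in the worst case.
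\end{abstract}

\section{Introduction}

\noindent \emph{Phylogenetics} reconstructs the history of a group of species from their DNA. Its basic statistical models are parametrized by polynomials. The equations vanishing on a model, called \emph{phylogenetic invariants}, serve to test it against data and to tell trees apart. A guiding principle of the subject is that these equations stay small as the tree grows.

The principle holds in a precise form for the \emph{Kimura $3$-parameter model} \cite{K81}, the group-based model of $G=\ZZ_2\times\ZZ_2$. Micha{\l}ek and Ventura \cite{MV} proved that its ideal is generated in degree at most four on every tree, as conjectured by Sturmfels and Sullivant \cite{SS}. Bounded degree is also known for all abelian groups \cite{MV17} and, set-theoretically, for all abelian tree models \cite{DE}.

In real sequences, different sites evolve in different ways. One accounts for this by a \emph{mixture}: each site belongs to one of $k$ unobserved classes, and each class has its own transition matrices on the common tree. Geometrically, this replaces the variety of the model by its $k$th secant variety. Secant varieties also obey the principle in the classical families, namely Segre varieties, Veronese varieties and Grassmannians \cite{DK2, Sam, DE18}. It is therefore natural to ask for a common generalization: are phylogenetic mixtures defined in bounded degree? We show that they are not, and we determine the order of growth.

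\begin{definition}[{\bf Phylogenetic complexity of a mixture}]
Let $\sigma_k(\T)$ be the variety of the $k$-class Kimura $3$-parameter mixture on a tree $\T$. We denote by $\phi_k(\T)$ the least $d\geq 1$ such that the invariants of degree at most $d$ generate the ideal of $\sigma_k(\T)$. We denote by $\psi_k(\T)$ the least $d\geq 1$ such that their common zero set is $\sigma_k(\T)$.
\end{definition}

\noindent Clearly $\psi_k(\T)\leq\phi_k(\T)$, and \cite{MV} gives $\phi_1(\T)\leq 4$. The \emph{diameter} of a tree is the number of edges in its longest path.

\begin{theoremm}
Let $k\geq 2$. There are positive constants $c_k$ and $C_k$ such that every binary tree $\T$ with $n$ leaves and diameter $\ell$ satisfies
$$c_k\, 2^{\ell/15}\;\leq\;\psi_k(\T)\;\leq\; C_k^{\,n}.$$
In particular, the maximum of $\psi_k(\T)$ over binary trees with $n$ leaves is $2^{\Theta(n)}$.
\end{theoremm}

The maximum has this order because caterpillars have $\ell=n-1$. No choice of tree shapes avoids the growth. Every binary tree has $n\leq 2^{\ell/2+1}$, and so $\phi_k(\T)\geq \psi_k(\T)\geq c_k(n/2)^{2/15}$. The failure can also be seen on actual probability distributions.

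\begin{corollary}\label{cor:prob}
For $k\geq 2$ and every binary tree $\T$ of sufficiently large diameter $\ell$, there is a strictly positive probability distribution outside $\sigma_k(\T)$ that satisfies all invariants of $\sigma_k(\T)$ of degree less than $c_k2^{\ell/15}$.
\end{corollary}

\vspace{3mm}
\noindent{\bf Algebraic varieties associated to a mixture.}

\noindent Let $\T$ have leaves $1,\dots,n$. A \emph{flow} is a tuple $g=(g_1,\dots,g_n)\in G^n$ with sum zero. Its value $g(e)$ on an edge $e$ is the sum of its entries on either side of $e$. After the discrete Fourier transform \cite{ES, SS}, a distribution in the model becomes a function on flows of the form
\begin{equation}\label{eq:param}
q(g)=\prod_{e}\theta_e\big(g(e)\big),
\end{equation}
with one function $\theta_e:G\to\CC$ for each edge. Let $X(\T)$ be the closure of the set of all functions \eqref{eq:param}. It is the affine cone over a toric variety. The variety of the mixture is
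$$\sigma_k(\T)=\overline{\{q_1+\dots+q_k \;:\; q_i\in X(\T)\}}.$$
The Zariski and Euclidean closures agree here, as they do for all images of polynomial maps.

\vspace{3mm}
\noindent{\bf Earlier contributions.}

\noindent Equations and dimensions of mixture varieties have been studied mainly in connection with identifiability \cite{APRS, RS, Banos, HS}. Invariants of small degree were constructed by prolongation in \cite{SiS}. On a star tree, a $k$-class Kimura mixture is itself an abelian tree model with $4k$ hidden states. Hence $\psi_k$ is bounded on stars, by the theorem of Draisma and Eggermont \cite{DE}. This stops being true once the tree has inner edges, since the class may not change along them. For the secant variety of a Segre product, Raicu \cite{Raicu} proved generation by cubics. We know of no earlier unbounded lower bound for mixtures of a fixed model with a fixed number of classes.

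Sturmfels and Sullivant \cite{SS06} showed that secant ideals of quadratic monomial ideals can have generators of arbitrarily large degree. De Loera and Onn \cite{DLO} obtained large degrees in toric ideals by encoding linear systems in them. Derksen and Makam \cite{DM} obtained exponential degrees for semi-invariants of quivers by chaining small relations. Our construction is in the same spirit as these last two.

We use the familiar description of tangent vectors to matrix product varieties by upper triangular matrices; see \cite{CGFW}. The passage from two classes to $k$ classes uses the classical diagonalization of a matrix pencil. The upper bound combines the quotient description of tree models due to Draisma and Kuttler \cite{DK} with Koll\'ar's effective Nullstellensatz \cite{Kollar}.

\vspace{3mm}
\noindent{\bf Plan of the article.}

\noindent Section \ref{sec:notation} fixes notation and rewrites the model on a caterpillar in terms of paths. Section \ref{sec:structure} outlines the proof and reduces the Main Theorem to two statements. The lower bound is proved in Sections \ref{sec:circuit}--\ref{sec:converse}, and the upper bound in Section \ref{sec:upper}. The Appendix states the general results used for the latter.

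\section{Preliminaries and notation}\label{sec:notation}

We group the conventions by topic.

\vspace{3mm}
\noindent{\bf Groups and numbers.}\\
\noindent We write $G=\{0,\alpha,\beta,\gamma\}$ and call its elements \emph{states}. The sequence $w_0,w_1,w_2,\dots$ is $\alpha,\beta,\gamma,\alpha,\beta,\gamma,\dots$, so that $w_j=w_{j-1}+w_{j-2}$. The Fibonacci numbers are $h_0=h_1=1$ and $h_j=h_{j-1}+h_{j-2}$. For sequences of nonzero complex numbers, $A\sim B$ means that $A/B\to 1$.

\vspace{3mm}
\noindent{\bf Subtrees.}\\
\noindent A set of leaves of $\T$ induces a tree $\T'$, obtained from the subtree they span by suppressing the vertices of degree two. We regard flows on $\T'$ as flows on $\T$ that vanish on the other leaves.

\begin{lemma}\label{lem:subtree}
A function on the flows of $\T'$ lies in $\sigma_k(\T')$ if and only if its extension by zero lies in $\sigma_k(\T)$.
\end{lemma}

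\begin{proof}
The restriction of \eqref{eq:param} to flows on $\T'$ has the form \eqref{eq:param} for $\T'$. Conversely, any such function extends by zero to a point of $X(\T)$: on the pendant edges of the other leaves, take $\theta_e(g)=0$ for $g\neq 0$. Restriction and extension are linear, so both statements pass to $\sigma_k$.
\end{proof}

\vspace{3mm}
\noindent{\bf Vertex matrices.}\\
\noindent A \emph{vertex matrix} is a $G\times G$ matrix of the form
$$\tau(u,u')=r(u)\,c(u')\,a(u+u'),\qquad r,c,a:G\to\CC^*.$$
Let $\mathcal K$ be the closure of the set of vertex matrices. This is the variety of the model on the tree with three leaves. For distinct nonzero $p,q\in G$, every vertex matrix satisfies
\begin{equation}\label{eq:quartic}
\frac{\tau(0,p)\,\tau(p,0)}{\tau(0,0)\,\tau(p,p)}=\frac{\tau(q,p+q)\,\tau(p+q,q)}{\tau(q,q)\,\tau(p+q,p+q)},
\end{equation}
since both sides equal $a(p)^2/a(0)^2$. After clearing denominators, this is one of the quartic invariants of the model. We write $E_{u,u'}$ for the matrix units.

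\begin{lemma}\label{lem:K}
The variety $\mathcal K$ contains:
\begin{enumerate}[(i)]
\item every matrix with at most one nonzero entry off the diagonal;
\item the matrix $\mathrm{Id}+E_{0,p}+E_{q,p+q}+y\,(E_{p,0}+E_{p+q,q})$, for distinct nonzero $p,q\in G$ and all $y\in\CC$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\mathcal K$ is closed, we may let $a$ take the value zero, and we may assume that the prescribed entries are nonzero.

\noindent (i). Let $d_u$ be the diagonal entries, and let $b$ be the entry in position $(s,s')$. Put $a(0)=1$, $a(s+s')=\theta$, and $a=0$ elsewhere. Put $r(s)=b/(\theta d_{s'})$, $r=1$ elsewhere, and $c(u)=d_u/r(u)$. The five prescribed entries are then correct, and the others tend to zero with $\theta$.

\noindent (ii). Put $a(0)=1$, $a(p)=\sqrt y$, and $a=0$ elsewhere. Put $r(0)=r(q)=1$, $r(p)=r(p+q)=\sqrt y$, and $c=1/r$.
\end{proof}

\vspace{3mm}
\noindent{\bf Caterpillars and paths.}\\
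\noindent A \emph{closed path} of length $L$ is a sequence $(u_0,\dots,u_L)$ of states with $u_0=u_L=0$. Let $V_L$ be the space of functions on closed paths. We identify each path with the corresponding basis vector. Let $Y_L\subset V_L$ be the closure of the set of functions
\begin{equation}\label{eq:path}
(u_0,\dots,u_L)\longmapsto\prod_{v=1}^L\tau_v(u_{v-1},u_v),
\end{equation}
where the $\tau_v$ are vertex matrices. It contains \eqref{eq:path} for all $\tau_v\in\mathcal K$.

Let $\mathcal C_L$ be the caterpillar with $L$ leaves, numbered along the spine. Taking partial sums identifies its flows with closed paths. The values on the pendant edges are the $u_{v-1}+u_v$, and those on the inner edges are $u_2,\dots,u_{L-2}$. Comparing \eqref{eq:param} with \eqref{eq:path} gives $Y_L=X(\mathcal C_L)$.

Concatenation of paths embeds $V_L\otimes V_{L'}$ in $V_{L+L'}$. If $x\in Y_L$ and $x'\in Y_{L'}$, then $x\otimes x'\in Y_{L+L'}$, as one sees by setting $\tau_L(u,u')=0$ for $u'\neq 0$. Conversely, the restriction of a point of $Y_{L+L'}$ to the paths with $u_L=0$ is such a product.

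\section{Complexity of Kimura $3$-parameter mixtures}

This section contains the proof of the Main Theorem. We first describe its parts.

\subsection{Main result and structure of the proof}\label{sec:structure}

The lower bound comes from a line that meets the mixture variety in a large but finite number of points.

\begin{theorem}\label{thm:line}
Let $k,N\geq 2$, $m=\lceil\log_4k\rceil+1$ and $n=10N+10+3m$. There is an affine-linear map $t\mapsto Q_t\in V_n$ with integer coefficients such that, for all $t\in\CC^*$,
$$Q_t\in\sigma_k(\mathcal C_n)\quad\Longleftrightarrow\quad t^{h_N}=1.$$
The coordinate of $Q_t$ at the zero flow is $1$.
\end{theorem}

\begin{theorem}\label{thm:upper}
For each $k$ there is a constant $C_k$ such that $\psi_k(\T)\leq C_k^{\,n}$ for all binary trees with $n$ leaves.
\end{theorem}

\begin{proof}[Proof of the Main Theorem and Corollary \ref{cor:prob}]
Choose a longest path in $\T$. Its two ends, together with one leaf from each subtree hanging off it, induce a caterpillar with $\ell+1$ leaves. Let $N$ be the largest integer with $10N+10+3m\leq\ell+1$. We may assume $N\geq 2$, since the finitely many smaller diameters only affect $c_k$.

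By Lemma \ref{lem:subtree}, we may regard the line of Theorem \ref{thm:line} as a line of functions on the flows of $\T$. An invariant of degree less than $h_N$ restricts to a polynomial in $t$ with at least $h_N$ roots, so it vanishes on the whole line. However, $Q_2\notin\sigma_k(\T)$. Hence
$$\psi_k(\T)\geq h_N\geq\varphi^{N-1},\qquad\text{where }\varphi=\tfrac{1+\sqrt5}{2}.$$
Since $\varphi^3>4$, we have $\varphi^{1/10}>2^{1/15}$, and the lower bound follows. The upper bound is Theorem \ref{thm:upper}.

For the corollary, multiply the coordinate of $Q_2$ at each flow $g$ by $\theta^{\#\{i\,:\,g_i\neq0\}}$, with $\theta>0$. This is an invertible linear map that preserves $\sigma_k(\T)$. The new point therefore lies outside $\sigma_k(\T)$ and satisfies all invariants of degree less than $h_N$. The characters of $G$ are real, so its inverse Fourier transform is real and has sum one. As $\theta\to0$, this transform tends to the uniform distribution.
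\end{proof}

We now explain the idea behind Theorem \ref{thm:line}. The point $Q_t$ is built from matrices $P_v$ and $F_v$, which describe the \emph{past} and the \emph{future} along the spine. Suppose $Q_t$ is a limit of mixtures. We show that a single class must then converge to the $P_v$ in one normalization and to the $F_v$ in another. The ratio of the two normalizations attaches a small number to each state. These numbers are carried along the spine, and the quartic \eqref{eq:quartic} forces one of them to be the product of two others.

We use the three nonzero states as registers and iterate this multiplication. Starting from the left end, we compute $(y^{h_N},y^{h_{N+1}})$ from an unknown $y$. The same is done from the right end with an unknown $y'$. In the middle, the two results are required to agree up to a factor $t$ in the second entry. This is possible exactly when $t^{h_N}=1$.

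Most of the work concerns the following version of the two-class problem. Put
$$\Sigma=\overline{\{a\otimes x\otimes d+a'\otimes x'\otimes d'\;:\;a,a',d,d'\in\CC^2,\ x,x'\in Y_L\}}\subset\CC^2\otimes V_L\otimes\CC^2 .$$
In Section \ref{sec:circuit} we construct a line $\Phi_t$ in this space. In Section \ref{sec:roots} we show that $\Phi_t\in\Sigma$ if $t^{h_N}=1$. In Section \ref{sec:converse} we prove the converse and pass from $\Phi_t$ to $Q_t$.

\subsection{The circuit}\label{sec:circuit}

Fix $N\geq2$ and $t\in\CC^*$. We define sets $S_0,\dots,S_L\subset G$ of \emph{occupied} states, all containing $0$, with $S_0=S_L=\{0\}$. For each $1\leq v\leq L$ we define a \emph{gate}, which is a triple of matrices $(P_v,F_v,K_v)$ supported on $S_{v-1}\times S_v$.

There are seven kinds of gates. In the table, $I$ is the diagonal $0/1$ matrix supported on $S_{v-1}\cap S_v$.
$$
\begin{array}{l|l|l|l|l}
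\text{gate}&\text{occupied states}&P_v&F_v&K_v\\ \hline
\gate{birth}(w)& w\text{ is added}& I+E_{0,w}& I&0\\
\gate{death}(w)& w\text{ is removed}& I& I+E_{w,0}&0\\
\gate{split}(s,w)& w\text{ is added}& I+E_{s,w}& I+E_{s,w}&0\\
\gate{merge}(s,w)& w\text{ is removed}& I+E_{w,s}& I+E_{w,s}&0\\
\gate{mark}(s,s'),\ s\neq s'& \text{unchanged}& I& I&E_{s,s'}\\
\gate{twist}(s)& \text{unchanged}& I& I+(t-1)E_{s,s}&0\\
\gate{product}(p,q)& \text{all four}& I+E_{0,p}+E_{q,p+q}& I+E_{p,0}+E_{p+q,q}&0
\end{array}
$$

The \emph{left part} of the circuit begins with
$$\gate{birth}(w_0),\quad\gate{mark}(0,w_0),\quad\gate{split}(w_0,w_1).$$
It continues, for $j=2,\dots,N+1$ in this order, with
$$\gate{birth}(w_j),\quad\gate{mark}(0,w_j),\quad\gate{product}(w_{j-2},w_{j-1}),\quad\gate{mark}(w_{j-2},0),\quad\gate{death}(w_{j-2}).$$
At this point the occupied states are $0,w_N,w_{N+1}$. The \emph{middle part} is
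$$\gate{split}(w_{N+1},w_{N+2}),\quad\gate{mark}(w_{N+1},w_{N+2}),\quad\gate{merge}(w_{N+1},w_{N+2}),\quad\gate{twist}(w_{N+1}).$$
The \emph{right part} is the left part in reverse order. In it, $\gate{birth}$ and $\gate{death}$ are exchanged, $\gate{split}$ is replaced by $\gate{merge}$, and the two arguments of each $\gate{mark}$ are exchanged. The product gates are kept as they are. The total number of gates is $L=10N+10$.

\begin{definition}[{\bf The tensor $\Phi_t$}]
For a closed path $(u_0,\dots,u_L)$, put
$$\Phi_t(u_0,\dots,u_L)=A_1(u_0,u_1)\cdots A_L(u_{L-1},u_L),\qquad A_v(u,u')=\begin{bmatrix}P_v(u,u')&K_v(u,u')\\0&F_v(u,u')\end{bmatrix}.$$
We regard $\Phi_t$ as an element of $\CC^2\otimes V_L\otimes\CC^2$, and denote its entries by $\Phi_t^{ij}\in V_L$.
\end{definition}

\noindent There is only one twist gate, so $\Phi_t$ is affine-linear in $t$. Its value on the zero path is the identity matrix.

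\begin{definition}[{\bf Nodes, arrows and strands}]
A \emph{node} is a pair $(v,u)$ with $u\in S_v$. If $P_v(u,u')\neq0$, we say that there is a \emph{$P$-arrow} from $(v-1,u)$ to $(v,u')$. We define $F$-arrows and $K$-arrows in the same way. A \emph{double arrow} is one that is both a $P$-arrow and an $F$-arrow.

The node of the new state just after a birth gate is \emph{idle}. So is the node of the removed state just before a death gate. All other nodes are \emph{active}.

The nodes $(v,0)$ form the \emph{ground strand}, which has \emph{level} $0$. For $0\leq j\leq N+1$, the \emph{strand} $x_j$ consists of the nodes of the state $w_j$ during its lifetime. This lifetime starts at the gate of the left part that introduces $w_j$. It ends at the gate that next removes this state or, if $j\geq N$, at the twist gate. The nodes of $w_{N+2}$ in the middle part are added to $x_{N+1}$. The strands $x_j'$ to the right of the twist gate are defined symmetrically. Both $x_j$ and $x_j'$ have level $h_j$.
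\end{definition}

The following properties are read off from the list of gates.
\begin{enumerate}[(S1)]
\item The active nodes of each strand are connected to each other by double arrows. The only double arrows between different strands go from $x_0$ to $x_1$, from $x_1'$ to $x_0'$, from $x_N$ to $x_N'$, and from $x_{N+1}$ to $x_{N+1}'$. They join active nodes. On the last one $P_v=1$ and $F_v=t$. On all other double arrows $P_v=F_v=1$.
\item A $P$-arrow that is not double strictly raises the level. An $F$-arrow that is not double strictly lowers it. A $K$-arrow is neither a $P$-arrow nor an $F$-arrow.
\item All nodes on both sides of a product gate are active. For each $2\leq j\leq N+1$ there is one product gate at which $p,q,p+q$ lie on $x_{j-2},x_{j-1},x_j$, and one at which they lie on $x'_{j-2},x'_{j-1},x'_j$.
\item Every active node off the ground strand can be reached along double arrows from the target of the $K$-arrow of some gate $\gate{mark}(0,w)$. From it, one can reach along double arrows the source of the $K$-arrow of some gate $\gate{mark}(w',0)$.
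\end{enumerate}

\subsection{Roots of unity give limits of mixtures}\label{sec:roots}

\begin{proposition}\label{prop:in}
If $t^{h_N}=1$, then $\Phi_t\in\Sigma$.
\end{proposition}

\begin{proof}
Consecutive Fibonacci numbers are coprime, so there is $\lambda$ with $\lambda^{h_N}=1$ and $\lambda^{h_{N+1}}=t$. For $\epsilon\neq0$, define a function $\eta$ on the nodes by
$$\eta=1\text{ on the ground strand},\qquad\eta=\epsilon^{h_j}\text{ on }x_j,\qquad\eta=(\lambda\epsilon)^{h_j}\text{ on }x_j'.$$
We define matrices $\tau_v$ and $\hat\tau_v$, supported on $S_{v-1}\times S_v$. Put $\tau_v(u,u')=1$ on $P$-arrows and $\tau_v(u,u')=\eta(v-1,u)/\eta(v,u')$ on $F$-arrows that are not double. All other entries of $\tau_v$ are zero. Put
$$\hat\tau_v(u,u')=\tau_v(u,u')\,\frac{\eta(v,u')}{\eta(v-1,u)}.$$
By (S1) and the choice of $\lambda$, the matrix $\hat\tau_v$ agrees with $F_v$ on double arrows. By (S2), we obtain
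\begin{equation}\label{eq:twolimits}
\tau_v\to P_v\quad\text{and}\quad\hat\tau_v\to F_v\qquad\text{as }\epsilon\to0.
\end{equation}

For $\delta\in\CC$, let $\tau_v^\delta$ be obtained from $\tau_v$ by putting $\delta/\eta(v,u')$ on the $K$-arrow $(u,u')$, if the gate has one. We claim that $\tau_v^\delta\in\mathcal K$. At a product gate, the entries in positions $(p,0)$ and $(p+q,q)$ are equal, by (S3) and the identity $h_j-h_{j-1}=h_{j-2}$. So Lemma \ref{lem:K}(ii) applies. At all other gates Lemma \ref{lem:K}(i) applies.

Let $x(\delta)\in Y_L$ be the function \eqref{eq:path} defined by the $\tau_v^\delta$. The factors $\eta$ telescope along a path, and $\eta(0,0)=\eta(L,0)=1$. Hence, with every matrix evaluated at the corresponding step of the path,
$$x(0)=\prod_v\tau_v=\prod_v\hat\tau_v,\qquad \frac{dx}{d\delta}(0)=\sum_v\Big(\prod_{i<v}\tau_i\Big)K_v\Big(\prod_{i>v}\hat\tau_i\Big).$$
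By \eqref{eq:twolimits}, as $\epsilon\to0$, the function $x(0)$ tends to $\Phi_t^{11}$ and also to $\Phi_t^{22}$. The derivative tends to $\Phi_t^{12}$.

Now consider the curve $\delta\mapsto(e_1+\delta e_2)\otimes x(\delta)\otimes(e_2+\delta e_1)$, where $e_1,e_2$ is the standard basis of $\CC^2$. Its difference quotients lie in $\Sigma$, and therefore so does its derivative at zero,
$$e_1\otimes x(0)\otimes e_1+e_1\otimes\frac{dx}{d\delta}(0)\otimes e_2+e_2\otimes x(0)\otimes e_2 .$$
This tensor tends to $\Phi_t$ as $\epsilon\to0$.
\end{proof}

\subsection{Limits of mixtures give roots of unity}\label{sec:converse}

We now have to control an arbitrary sequence of mixtures converging to $\Phi_t$. Its parameters need not converge, so we work with the lines spanned by partial products.

\subsubsection{Preliminary Lemmas}

Fix a node $(v,u)$. The product $A_1\cdots A_v$ is a matrix-valued function on paths $(u_0,\dots,u_v)$ from $0$ to $u$. Let $\bp_{v,u}$ and $\bp'_{v,u}$ be its first and second \emph{columns}. Similarly, $A_{v+1}\cdots A_L$ is a function on paths $(u_v,\dots,u_L)$ from $u$ to $0$. Let $\bff'_{v,u}$ and $\bff_{v,u}$ be its first and second \emph{rows}. The \emph{block} of $\Phi_t$ at the node is its restriction to the paths with $u_v=u$. It equals
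\begin{equation}\label{eq:block}
\bp_{v,u}\otimes\bff'_{v,u}+\bp'_{v,u}\otimes\bff_{v,u}.
\end{equation}

Consider two consecutive nodes $(v-1,u)$ and $(v,u')$, and write $P,F,K$ for the entries of $P_v,F_v,K_v$ at $(u,u')$. Restriction to the paths with $u_{v-1}=u$ is a linear map, and it acts by
\begin{equation}\label{eq:past}
\bp_{v,u'}\mapsto P\,\bp_{v-1,u},\qquad \bp'_{v,u'}\mapsto K\,\bp_{v-1,u}+F\,\bp'_{v-1,u}.
\end{equation}
Restriction to the paths with $u_v=u'$ acts by
\begin{equation}\label{eq:future}
\bff_{v-1,u}\mapsto F\,\bff_{v,u'},\qquad \bff'_{v-1,u}\mapsto K\,\bff_{v,u'}+P\,\bff'_{v,u'}.
\end{equation}

\begin{lemma}[{\bf Rank Lemma}]\label{lem:rank}
At every active node, the block \eqref{eq:block} has rank two.
\end{lemma}

\begin{proof}
We show that $\bp_{v,u}$ and $\bp'_{v,u}$ are linearly independent. On the ground strand this follows by evaluating at the zero path.

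Otherwise, use (S4) to join the target of the $K$-arrow of a gate $\gate{mark}(0,w)$ to the node by double arrows. This mark gate comes directly after $\gate{birth}(w)$. So we obtain two paths from $(0,0)$ to $(v,u)$. Both follow the ground strand at first. One leaves it by the $P$-arrow of the birth gate, and the other by the $K$-arrow of the mark gate.

The first path consists of $P$-arrows, so $\bp_{v,u}\neq0$. On the second path, the product of the matrices is a nonzero multiple of $\left[\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right]$, by (S2). There $\bp_{v,u}$ vanishes and $\bp'_{v,u}$ does not. The same argument, using $\gate{mark}(w',0)$ and the death gate after it, applies to $\bff_{v,u}$ and $\bff'_{v,u}$.
\end{proof}

From now on, assume that $\Phi_t\in\Sigma$. Choose a sequence of sums $a\otimes x\otimes d+a'\otimes x'\otimes d'$ converging to $\Phi_t$. By density, we may assume that $a,d\neq0$ and that $x,x'$ have the form \eqref{eq:path}. Let $\tau_v$ be the vertex matrices of $x$. We suppress the index of the sequence, and all limits refer to it.

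The block of $a\otimes x\otimes d$ at a node is $\xi_{v,u}\otimes\zeta_{v,u}$, where
$$\xi_{v,u}=a\prod_{i\leq v}\tau_i(u_{i-1},u_i),\qquad\zeta_{v,u}=d\prod_{i>v}\tau_i(u_{i-1},u_i).$$
These vectors are nonzero. The two restriction maps above act on them by
\begin{equation}\label{eq:class}
\xi_{v,u'}\mapsto\tau_v(u,u')\,\xi_{v-1,u},\qquad\zeta_{v-1,u}\mapsto\tau_v(u,u')\,\zeta_{v,u'}.
\end{equation}
After passing to a subsequence, the lines $\CC\xi_{v,u}$ and $\CC\zeta_{v,u}$ converge at every node. We call their limits the \emph{past line} and the \emph{future line} of the node.

\begin{lemma}[{\bf Rigidity Lemma}]\label{lem:rigid}
At every active node, the past line is $\CC\bp_{v,u}$ and the future line is $\CC\bff_{v,u}$.
\end{lemma}

\begin{proof}
At an active node, the block of the approximating sum has rank at most two and converges to a matrix of rank two, by Lemma \ref{lem:rank}. So it eventually has rank exactly two, and its column space then contains $\xi_{v,u}$. The column space is continuous on matrices of rank two. Hence the past line lies in $\langle\bp_{v,u},\bp'_{v,u}\rangle$. By \eqref{eq:class} and continuity, restriction maps the past line at the target of an arrow into the past line at its source.

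Call an active node \emph{good} if its past line is $\CC\bp_{v,u}$. Otherwise the line is spanned by a vector $\bp'_{v,u}+c\,\bp_{v,u}$. For an arrow between active nodes, \eqref{eq:past} gives three rules.
\begin{enumerate}[(a)]
\item If the target of a $P$-arrow is good, so is its source. Indeed, $\bp$ restricts to a nonzero multiple of $\bp$.
\item If the source of an $F$-arrow is good, so is its target. Indeed, the restriction of $\bp'+c\,\bp$ has a nonzero coefficient of $\bp'$.
\item At least one end of a $K$-arrow is good. Indeed, here $P=F=0$, so $\bp'+c\,\bp$ restricts to $\bp$.
\end{enumerate}

By (a) and (b), the two ends of a double arrow between active nodes are either both good or both not good. By (S1), we may therefore speak of good strands. The $K$-arrow of the middle part has both ends on $x_{N+1}$. Thus $x_{N+1}$ is good by (c), and so is $x'_{N+1}$ by (S1).

The product gates contain $P$-arrows from $x_{j-1}$ to $x_j$ and from $x'_{j-1}$ to $x'_j$, for $2\leq j\leq N+1$. By (a) and descending induction, $x_j$ and $x'_j$ are good for all $j\geq1$. Then $x_0$ and $x'_0$ are good by (S1). The first product gate contains a $P$-arrow from the ground strand to $x_0$, so the ground strand is good as well. This proves the claim for past lines.

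The future line lies in $\langle\bff_{v,u},\bff'_{v,u}\rangle$, by continuity of the row space. Restriction maps the future line at the source of an arrow into the future line at its target. Now call a node good if its future line is $\CC\bff_{v,u}$. Then \eqref{eq:future} gives the same rules (a), (b), (c), and the same argument applies.
\end{proof}

\subsubsection{The case of two classes}

\begin{proposition}\label{prop:out}
If $\Phi_t\in\Sigma$, then $t^{h_N}=1$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:rigid}, at each active node there are sequences of nonzero scalars $\pi(v,u)$ and $\rho(v,u)$ such that
$$\xi_{v,u}/\pi(v,u)\to\bp_{v,u},\qquad\zeta_{v,u}/\rho(v,u)\to\bff_{v,u}.$$
Compare \eqref{eq:class} with \eqref{eq:past} and \eqref{eq:future}. For consecutive active nodes we get
\begin{equation}\label{eq:gauges}
\frac{\pi(v-1,u)}{\pi(v,u')}\,\tau_v(u,u')\to P_v(u,u'),\qquad\frac{\rho(v,u')}{\rho(v-1,u)}\,\tau_v(u,u')\to F_v(u,u').
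\end{equation}

Put $\eta=\pi\rho$. On a double arrow between active nodes, dividing the second limit by the first gives
$$\frac{\eta(v,u')}{\eta(v-1,u)}\to\frac{F_v(u,u')}{P_v(u,u')}.$$
By (S1), $\eta$ is therefore constant, up to $\sim$, on the active nodes of each strand. Let $y_j$ and $y'_j$ be its values on $x_j$ and $x'_j$, divided by its value on the ground strand. The double arrows between different strands give
\begin{equation}\label{eq:ends}
y_0\sim y_1,\qquad y'_0\sim y'_1,\qquad y'_N\sim y_N,\qquad y'_{N+1}\sim t\,y_{N+1}.
\end{equation}

Next let $v$ be a product gate, and let $(s,s')$ be one of the pairs $(0,p)$ and $(q,p+q)$. The entries $(s,s')$ and $(s',s')$ of $P_v$ equal one, and so do the entries $(s',s)$ and $(s,s)$ of $F_v$. By \eqref{eq:gauges},
$$\frac{\tau_v(s,s')}{\tau_v(s',s')}\sim\frac{\pi(v-1,s')}{\pi(v-1,s)},\qquad\frac{\tau_v(s',s)}{\tau_v(s,s)}\sim\frac{\rho(v-1,s')}{\rho(v-1,s)}.$$
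The product of the two left-hand sides is the same for both pairs, by \eqref{eq:quartic}. Hence
$$\frac{\eta(v-1,p)}{\eta(v-1,0)}\sim\frac{\eta(v-1,p+q)}{\eta(v-1,q)}.$$
By (S3), this says that $y_j\sim y_{j-1}y_{j-2}$ and $y'_j\sim y'_{j-1}y'_{j-2}$ for $2\leq j\leq N+1$.

Together with the first two relations in \eqref{eq:ends}, we obtain $y_j\sim y_0^{h_j}$ and $y'_j\sim(y'_0)^{h_j}$. Put $\lambda=y'_0/y_0$. The last two relations in \eqref{eq:ends} become $\lambda^{h_N}\to1$ and $\lambda^{h_{N+1}}\to t$. The limit of $\lambda^{h_Nh_{N+1}}$ is then both $1$ and $t^{h_N}$.
\end{proof}

\subsubsection{Reduction to two classes}

\begin{proof}[Proof of Theorem \ref{thm:line}]
Since $4^{m-1}\geq k$, we can choose distinct closed paths $z_1,\dots,z_k$ of length $m$. We take $z_1$ to be the zero path and $z_2=(0,\alpha,0,\dots,0)$. By Lemma \ref{lem:K}(i), $Y_m$ contains every $z_i$ and the whole plane $\langle z_1,z_2\rangle$. Let $o$ be the zero path of length $L$. Define
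$$Q_t=\sum_{i,j=1}^2z_i\otimes z_1\otimes\Phi_t^{ij}\otimes z_j+\sum_{i=3}^kz_i\otimes z_i\otimes o\otimes z_i\ \in\ V_m\otimes V_m\otimes V_L\otimes V_m\subset V_n .$$
This is affine-linear in $t$ with integer coefficients, and its coordinate at the zero flow is $1$. By Propositions \ref{prop:in} and \ref{prop:out}, it suffices to show that $Q_t\in\sigma_k(\mathcal C_n)$ if and only if $\Phi_t\in\Sigma$.

If $\Phi_t\in\Sigma$, the first sum lies in $\sigma_2(\mathcal C_n)$, by concatenation. Each of the other $k-2$ terms lies in $Y_n$. Hence $Q_t\in\sigma_k(\mathcal C_n)$.

Conversely, let $Q_t\in\sigma_k(\mathcal C_n)$. Restrict to concatenated paths whose first, second and fourth pieces are among the $z_i$, and identify $\langle z_1,\dots,z_k\rangle$ with $\CC^k$. We obtain a sequence
$$\sum_{i=1}^ka_i\otimes b_i\otimes x^{(i)}\otimes d_i\to Q_t,\qquad a_i,b_i,d_i\in\CC^k,\quad x^{(i)}\in Y_L.$$
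Let $\omega_0$ and $\omega_1$ be the linear forms on $\CC^k$ with $\omega_0(z_i)=1$ for all $i$, $\omega_1(z_1)=\omega_1(z_2)=0$, and $\omega_1(z_i)=i$ for $i\geq3$. Consider the $k\times k$ matrices
$$B_s=\sum_{i=1}^k\omega_s(b_i)\,x^{(i)}(o)\;a_id_i^{\mathsf T},\qquad s=0,1.$$
Since $\Phi_t(o)$ is the identity, $B_0\to\mathrm{Id}$ and $B_1\to\operatorname{diag}(0,0,3,\dots,k)$. Eventually $B_0$ is invertible. Then $a_1,\dots,a_k$ form a basis of eigenvectors of $B_1B_0^{-1}$.

Let $\Pi$ be the spectral projector of $B_1B_0^{-1}$ for its two eigenvalues near zero, counted with multiplicity. It annihilates $k-2$ of the vectors $a_i$. By the contour integral formula, it converges to the coordinate projection onto $\langle z_1,z_2\rangle$.

Apply $\Pi$ to the first factor and $\omega_0$ to the second. Then project the first and last factors onto $\langle z_1,z_2\rangle$. At most two summands survive, and their sum converges to $\Phi_t$. Thus $\Phi_t\in\Sigma$.
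\end{proof}

\subsection{The upper bound}\label{sec:upper}

The ambient space of $\sigma_k(\T)$ has dimension $4^{n-1}$. We replace it by a space of dimension $O(n)$, in which general degree estimates are strong enough. All implied constants depend only on $k$.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
We may assume $n\geq4$. For an inner edge $e$ and $u\in G$, the coordinates $q(g)$ with $g(e)=u$ form a matrix, whose rows and columns are indexed by the two sides of $e$. We again call it a block. On $\sigma_k(\T)$ all blocks have rank at most $k$. If $q$ has a block of larger rank, a minor of degree $k+1$ separates it from $\sigma_k(\T)$. So let $q\notin\sigma_k(\T)$ have all blocks of rank at most $k$.

\vspace{2mm}
\noindent{\bf Step 1}: \emph{A quotient map.} Root $\T$ at an inner vertex. Attach a space $W_{e,u}=\CC^k$ to each inner edge $e$ and each $u\in G$. Let $\mathcal V$ be the vector space whose points consist of one tensor for each inner vertex and each flow on its three edges. This tensor has one index for each inner edge $e$ at the vertex. If the flow has value $u$ on $e$, the index is in $W_{e,u}$ or in its dual, according to the direction of $e$. We have $\dim\mathcal V=O(n)$.

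A flow on $\T$ selects one tensor at each inner vertex, and contracting these gives a number. This defines a homogeneous polynomial map $\mu$ from $\mathcal V$ to the functions on flows. It is invariant under $H=\prod_{e,u}\mathrm{GL}(W_{e,u})$.

The coordinates of $\mu$ generate $\CC[\mathcal V]^H$. Indeed, by Proposition \ref{prop:fft}, this ring is generated by connected complete contractions. The graph of such a contraction is a connected covering of the tree of inner vertices, so it is isomorphic to that tree. The contraction is thus a coordinate of $\mu$.

Moreover, $q=\mu(z)$ for some $z\in\mathcal V$. To see this, let $U_{e,u}$ be the span of the vectors of the block $(e,u)$ on the side of $e$ away from the root. For a pendant edge, put $U_{e,u}=\CC$. These spaces have dimension at most $k$. If $e'$ and $e''$ are the edges directly below $e$, then
$$U_{e,u}\subset\bigoplus_{u'+u''=u}U_{e',u'}\otimes U_{e'',u''}.$$
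At the root, $q$ itself lies in the analogous sum of triple products. Writing these inclusions in bases, padded with zeros, gives $z$.

\vspace{2mm}
\noindent{\bf Step 2}: \emph{Two disjoint varieties.} Let $D\subset\mathcal V$ consist of the points whose tensors are all diagonal, and such that at each inner vertex the $i$th diagonal entries form a vertex matrix, for each $1\leq i\leq k$. Then $\mu(D)$ is dense in $\sigma_k(\T)$. Put
$$Z=\overline{H\cdot D},\qquad O=\overline{H\cdot z}.$$
These varieties are irreducible and $H$-stable. They are disjoint, because $\mu(Z)\subset\sigma_k(\T)$ and $\mu(O)=\{q\}$.

Each of them is the closure of a linear projection of a variety defined by $O(n)$ equations of bounded degree. For this, introduce variables for the matrices in $H$, for their inverses, and for the parameters of $D$. Each coordinate of $\mathcal V$ is then a polynomial of degree at most six in these variables. By Proposition \ref{prop:bezout}, both $\deg Z$ and $\deg O$ are at most $2^{O(n)}$.

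\vspace{2mm}
\noindent{\bf Step 3}: \emph{A separating invariant.} By Proposition \ref{prop:kollar}, there is a polynomial of degree at most $2^{O(n)}$ that equals $0$ on $Z$ and $1$ on $O$. Applying the Reynolds operator, we may assume that it is $H$-invariant. By Step 1 it has the form $f\circ\mu$. As $\mu$ is homogeneous, we can choose $f$ of no larger degree. Then $f$ vanishes on $\sigma_k(\T)$ and $f(q)=1$.
\end{proof}

\begin{remark}
The lower bound also holds for mixtures of the group-based model of any finite abelian group containing $\ZZ_2\times\ZZ_2$. The proof of Lemma \ref{lem:subtree} applies without change to the flows with values in this subgroup.
\end{remark}

\begin{remark}
The upper bound is set-theoretic, and we do not prove a matching bound for $\phi_k$. For balanced trees there is a gap between our polynomial lower bound and the exponential upper bound. The circuit depends on the quartic \eqref{eq:quartic}, so it does not decide the question for mixtures of the Cavender--Farris--Neyman, Jukes--Cantor or general Markov models.
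\end{remark}

\section{Appendix}

The following known results are used in Section \ref{sec:upper}. The degree of an irreducible affine variety is that of its projective closure.

\begin{proposition}[{\bf B\'ezout inequality} \cite{Heintz}]\label{prop:bezout}
If an affine variety is defined by $s$ polynomials of degree at most $d$, where $d\geq1$, then the degrees of its irreducible components sum to at most $d^s$. The closure of the image of an irreducible affine variety under a linear map has degree at most that of the variety.
\end{proposition}

\begin{proposition}[{\bf Effective Nullstellensatz} \cite{Kollar}]\label{prop:kollar}
Let $Z,O\subset\CC^M$ be disjoint irreducible varieties. There are $f_1\in I(Z)$ and $f_2\in I(O)$, of degree at most $(M+1)\deg Z\deg O$, such that $f_1+f_2=1$.
\end{proposition}

\begin{proposition}[{\bf First fundamental theorem} \cite{Procesi}]\label{prop:fft}
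Let $H=\prod_i\mathrm{GL}(W_i)$ act on a direct sum $\mathcal V$ of tensor products of the spaces $W_i$ and their duals. Then $\CC[\mathcal V]^H$ is spanned by the complete contractions of copies of the summands, in which every index in $W_i$ is paired with an index in $W_i^*$.
\end{proposition}

Finally, since $H$ is reductive, there is a \emph{Reynolds operator} $\CC[\mathcal V]\to\CC[\mathcal V]^H$. It is a linear projection that does not raise degrees and maps every $H$-stable ideal into itself.

\end{document}
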